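\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bM{\mathbb{M}}
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Det}{det}
\newcommand{\mysection}[1]{\section{#1}\setcounter{equation}{0}}
\numberwithin{equation}{section}

\begin{document}

\title[The range of $p$ for Bellman's equations]
{On the range of $p$ for Bellman's equations with VMO coefficients}
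\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range of $p$ in which Bellman's equations with VMO
coefficients are uniquely solvable in $W^{2}_{p}(\bR^{d})$ with the
natural estimate. It is $p>p_{*}$, where $p_{*}\in(1,d)$ is explicit
and may be less than $d/2$. For parabolic equations we obtain upper
and lower bounds for the critical exponent, which coincide in several
cases.
\end{abstract}

\maketitle

\mysection{Main result}

Fix an integer $d\geq2$ and constants $\delta\in(0,1)$, $K\geq0$.
Let $\cS_{\delta}$ consist of the symmetric $d\times d$ matrices with
eigenvalues in $[\delta,\delta^{-1}]$. For symmetric $M$ put
$|M|=(\tr M^{2})^{1/2}$ and
$$
P^{+}_{\delta}(M)=\max_{a\in\cS_{\delta}}\tr aM,\quad
P^{-}_{\delta}(M)=\min_{a\in\cS_{\delta}}\tr aM.
$$
We write $B_{r}=\{x\in\bR^{d}:|x|<r\}$, $(g)_{Q}$ for the average of
$g$ over $Q$, and $\|\cdot\|_{p}$ for the norm in $\cL_{p}$ of the whole
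space.

Let $\Omega$ be a countable set. For each $\omega\in\Omega$ let
$a(\omega,x)\in\cS_{\delta}$, $b(\omega,x)\in\bR^{d}$,
$c(\omega,x)\geq0$, and $f(\omega,x)\in\bR$ be measurable in $x$, with
$|b|+c\leq K$. (Data depending continuously on a point of a separable
metric space reduce to this case.) Our subject is the equation
\begin{multline}\label{main}
\sup_{\omega\in\Omega}\big[a^{ij}(\omega,x)D_{ij}u+b^{i}(\omega,x)D_{i}u\\
-(c(\omega,x)+\lambda)u+f(\omega,x)\big]=0,
\end{multline}
understood almost everywhere in $\bR^{d}$. Set
$$
\bar f(x)=\sup_{\omega}|f(\omega,x)|,\quad
F(M,x)=\sup_{\omega}\tr a(\omega,x)M.
$$
The number $\theta>0$ below will be chosen in the theorem.

\begin{assumption}\label{vmo}
There is an $R_{0}>0$ such that for every translate $Q$ of $B_{r}$
with $r\leq R_{0}$
$$
\frac1{|Q|}\int_{Q}\sup_{|M|=1}|F(M,x)-(F(M,\cdot))_{Q}|\,dx\leq\theta.
$$
\end{assumption}

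This is the condition of \cite{DKL}. Up to a factor $2$ in $\theta$, it
follows from the condition on $a(\omega,x)$ used in \cite{Kr10}.

For $1\leq m\leq d-1$ and $\rho\geq0$ let $\kappa_{d,m}(\rho)$ be the
least $\kappa$ for which the system
\begin{equation}\label{rec}
(d-j)(h_{j}-h_{j+1})+j\rho(h_{j}-h_{j-1})=(1+\rho)\kappa h_{j},
\quad 0\leq j<m,
\end{equation}
has a nonzero solution $(h_{0},...,h_{m})$ with $h_{m}=0$. This is the
first zero of a Krawtchouk polynomial. Define
$$
p_{*}=p_{*}(d,\delta)=\max_{1\leq m\leq d-1}
\kappa_{d,m}\big(\delta^{2}(d-m)/m\big).
$$

\begin{theorem}\label{thm main}
(i) Let $p>p_{*}$. There is a $\theta=\theta(d,\delta,p)>0$ with the
following property. If Assumption \ref{vmo} holds with this $\theta$,
$\bar f\in\cL_{p}$, and $\lambda>0$, then \eqref{main} has exactly one
solution $u\in W^{2}_{p}(\bR^{d})$, and
\begin{equation}\label{est}
\lambda\|u\|_{p}+\|D^{2}u\|_{p}\leq N\|\bar f\|_{p}.
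\end{equation}
Here $N=N(d,\delta,p,K,R_{0},\lambda)$, and $N=N(d,\delta,p)$ if
$\lambda\geq K+K^{2}+R_{0}^{-2}$.

(ii) For $1<p\leq p_{*}$ and any $\lambda>0$ this is false even for the
equation with constant coefficients
$P^{+}_{\delta}(D^{2}u)-\lambda u+f=0$. If $p=p_{*}$, there is no $N$
such that \eqref{est} holds for all $u\in C^{\infty}_{0}$. If $p<p_{*}$,
there is a compactly supported $f\in\bigcap_{q<\infty}\cL_{q}$ for
which the equation has two solutions in $W^{2}_{p}(\bR^{d})$.
\end{theorem}

\begin{remark}\label{rem p}
The matrix of \eqref{rec} is tridiagonal. It is triangular for
$\rho=0$ and similar to a symmetric matrix for $\rho>0$. Hence
$\kappa_{d,m}$ is continuous, $\kappa_{d,m}(0)=d-m+1$, and
$\kappa_{d,m}(\rho)\leq\kappa_{d,1}(\rho)=d/(1+\rho)$. For $\rho>0$
the corresponding left and right eigenvectors are positive by the
Perron--Frobenius theorem. If $\rho=\delta^{2}(d-m)/m$ and
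$h_{j}=(m-j)\delta^{j}$, the left side of \eqref{rec} is at most
$(d(1-\delta)+\delta+\rho/\delta)h_{j}$. Therefore $1<p_{*}<d$ and
$$
\frac{d}{1+(d-1)\delta^{2}}\leq p_{*}\leq
\max\big(\delta^{-1},1+(d-1)(1-\delta)\big).
$$
In particular, $p_{*}\to1$ as $\delta\to1$, and $p_{*}<d/2$ if
$\delta>1/2$ and $d$ is large.

For $d=2,3$ the lower bound is the exact value. Indeed, with $h_{0}=1$
the recursion gives
\begin{equation}\label{h12}
h_{1}=1-\frac{\kappa(1+\rho)}{d},\quad
h_{2}=1-\frac{2\kappa(1+\rho)}{d}
+\frac{\kappa(\kappa-1)(1+\rho)^{2}}{d(d-1)}.
\end{equation}
For $d=3$, $\rho=\delta^{2}/2$, and $\kappa=3/(1+2\delta^{2})$ we get
$(1+2\delta^{2})^{2}h_{2}=-\delta^{2}(1-\delta^{2})(1-\delta^{2}/4)<0$,
so that $\kappa_{3,2}(\rho)<\kappa$.
\end{remark}

The $W^{2}_{p}$ theory of fully nonlinear equations began with
Caffarelli \cite{Ca}. Krylov \cite{Kr10} proved assertion (i) for $p>d$
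and large $\lambda$, and Dong, Krylov, and Li \cite{DKL} treated
domains and parabolic equations. Escauriaza \cite{Es} used the
Fabes--Stroock improvement \cite{FS} of Aleksandrov's estimate to reach
$p>d-\varepsilon$ with an unspecified $\varepsilon$. For VMO
coefficients this is discussed in \cite{DKL} and \cite{Kr20}.

The best exponent in Aleksandrov's estimate was the subject of Pucci's
conjecture. After the work in \cite{AIM} and \cite{KT}, the conjecture
was recently proved by Chen, Trudinger, and Wang \cite{CTW} and by Hung
and Wu \cite{HW}. For the class $\cS_{\delta}$ it is shown in
\cite{CTW} that the critical exponent is $\max(d/2,p_{*})$ (see Remark
\ref{rem dim}). So assertion (i) for $p>\max(d/2,p_{*})$ should be
regarded as a consequence of \cite{CTW} and known methods. These
methods stop at $d/2$: for $p\leq d/2$ solutions may be unbounded, and
Aleksandrov's estimate fails even for the Laplacian. Theorem
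\ref{thm main} shows that $d/2$ plays no role in solvability, while
$p_{*}$ cannot be lowered.

We replace Aleksandrov's estimate of $\sup u$ with an estimate of the
infimum of $u$ over a small ball. The latter comes from a periodic
obstacle problem and holds for all $p>p_{*}$. Several ingredients are
due to others. The function $\Psi$ of Section \ref{sec A}, its
integral inequality in the elliptic case, Lemma \ref{lem alg}(i), the
system \eqref{rec}, and the associated laminates appear in \cite{CTW}.
Truncated determinants go back to \v Sver\'ak \cite{Sv}; see also
Guerra \cite{Gu}. The examples use staircase laminates as in
\cite{AFS}. The sharp function argument is that of \cite{Kr10}.

For parabolic equations the range in \cite{DKL} is $p>d+1$, or
$p>d+1-\varepsilon$ with an unspecified $\varepsilon$. We show that the
critical exponent is $d+1-2d\delta+O(\delta^{2})$ as $\delta\to0$, and
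that it equals $1+d(1-\delta)/(1+\delta)$ if $d=1$ or
$1/(2d-1)<\delta\leq1/(d-1)$. For the other values of $d$ and $\delta$
we only have two-sided bounds.

The estimate of the infimum is obtained in Section \ref{sec A}. Sections
\ref{sec const} and \ref{sec proof} derive assertion (i) from it, and
Section \ref{sec ex} proves assertion (ii). Section \ref{sec par} is
devoted to parabolic equations. An algebraic lemma is left to Section
\ref{sec app}.

\mysection{An estimate of Aleksandrov type}\label{sec A}

Sections \ref{sec A}--\ref{sec ex} cover two cases at once.

In the {\em parabolic case\/} $d\geq1$, $n=d+1$, $z=(t,x)$, and
$Q_{r}=(-r^{2},r^{2})\times B_{r}$. The set $\partial'Q_{r}$ is
$\partial Q_{r}$ without the base $\{-r^{2}\}\times B_{r}$. By $W_{p}$
and $C^{2}$ we mean $W^{1,2}_{p}$ and $C^{1,2}$, and H\"older norms and
dilations are parabolic. The space $\bS$ consists of the block-diagonal
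$n\times n$ matrices $X=(\tau,M)$ with $\tau\in\bR$ and $M$ symmetric.

In the {\em elliptic case\/} $n=d\geq2$, $z=x$, $Q_{r}=B_{r}$,
$\partial'Q_{r}=\partial B_{r}$, $W_{p}=W^{2}_{p}$, and $X=M$. All terms
containing $\tau$, $t$, or $\partial_{t}$ are to be dropped.

Put
$$
\cH u=(\partial_{t}u,D^{2}u)\in\bS,\quad
\cP u=\partial_{t}u+P^{+}_{\delta}(D^{2}u),
$$
and note that
\begin{equation}\label{gap}
P^{-}_{\delta}(M)\geq P^{-}_{\delta'}(M)+(\delta-\delta')|M|
\quad\text{if}\quad0<\delta'<\delta.
\end{equation}

We call $p\in(1,\infty)$ {\em admissible\/} if for every $R$ and every
nonempty open set $Q'\Subset Q_{R}$ there is an $N$ such that
\begin{equation}\label{A}
\inf_{Q'}u\leq N\|(\cP u)_{-}\|_{\cL_{p}(Q_{R})}
\end{equation}
for all $u\in C^{2}(Q_{R})\cap C(\bar Q_{R})$ with $u\leq0$ on
$\partial'Q_{R}$. By H\"older's inequality any larger exponent is then
admissible too.

\begin{theorem}\label{thm A}
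Every $p>p_{*}(n,\delta)$ is admissible.
\end{theorem}

We need three lemmas. Let $\ind X$ be the number of negative
eigenvalues of $X$. For $1\leq J\leq n-1$ put
$\Det_{J}X=(-1)^{J}\det X$ if $\ind X\leq J$, and $\Det_{J}X=0$
otherwise. This function is locally Lipschitz. By $\langle g\rangle$ we
denote the mean of a periodic function on $\bR^{n}$.

\begin{lemma}\label{lem morse}
Let $X\in\bS$ and let $v$ be smooth and periodic. Then
$\langle\det(X+\cH v)\rangle=\det X$. If $\det X\ne0$ and $\ind X\ne J$,
then
$$
\langle\Det_{J}(X+\cH v)\rangle\geq\Det_{J}X.
$$
\end{lemma}

Proof. By cutting $v$ off outside large cubes, we may replace it with a
function in $C^{\infty}_{0}(E)$, where $E$ is a ball, and the mean with
the average over $E$. Let $u_{0}=\tau t+Mx\cdot x/2$ and $u=u_{0}+v$.
Put $\Phi=Du$ in the elliptic case and $\Phi=(u-x\cdot Du,Du)$ in the
parabolic case. The Jacobian of $\Phi$ is $\det\cH u$, and outside a
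compact subset of $E$ the map $\Phi$ coincides with the map $\Phi_{0}$
built from $u_{0}$. This gives the first assertion.

For the second one it suffices to show that for each regular value
$\zeta$ of $\Phi$
\begin{equation}\label{count}
\sum_{\Phi(z)=\zeta}\sign\Det_{J}\cH u(z)\geq\sign\Det_{J}X.
\end{equation}
Indeed, the right side is the same sum for the diffeomorphism
$\Phi_{0}$. The terms with $z\notin E$ cancel, and we can integrate in
$\zeta$ using Sard's theorem and the area formula.

Let $g$ be smooth on $\bR^{d}$ and equal to a nondegenerate quadratic
polynomial outside a compact set. Since $|Dg|\to\infty$ at infinity,
Morse theory applies to $g$ (see \cite{Pa}). For a regular value $h$ and
$-C$ below $h$ and all critical values, set
$$
\chi(g,h)=\sum_{j<J}(-1)^{J-j}\dim H_{j}(\{g\leq h\},\{g\leq-C\};\bR).
$$
When $h$ passes a nondegenerate critical point of index $j$, a $j$-cell
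is attached. Either $\dim H_{j}$ increases by one or $\dim H_{j-1}$
decreases by one. Thus the increment of $\chi$ is
\begin{equation}\label{cell}
(-1)^{J-j}\ \text{ if }j<J,\qquad 0\text{ or }1\ \text{ if }j=J,\qquad
0\ \text{ if }j>J.
\end{equation}

In the elliptic case take $g=u-\zeta\cdot x$. For large $h$ and $C$ the
sublevel sets are those of $u_{0}-\zeta\cdot x$. Since $\ind X\ne J$, we
get $\chi(g,h)=\sign\Det_{J}X$, and \eqref{count} follows from
\eqref{cell}.

In the parabolic case write $\zeta=(h,y)$ and put
$g_{t}=u(t,\cdot)-y\cdot x$, $\chi(t)=\chi(g_{t},h)$. The finite set
$\Phi^{-1}(\zeta)$ consists of those $(t,x)$ for which $x$ is a critical
point of $g_{t}$ at the level $h$. Away from the corresponding times the
pairs of sublevel sets change by an isotopy, so $\chi(t)$ is locally
constant.

Let $t_{0}$ be one of these times. The critical points of $g_{t_{0}}$ at
the level $h$ are nondegenerate. They persist for $t$ near $t_{0}$, and
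their critical values move with velocity $\partial_{t}u\ne0$. For small
$\varepsilon$ and $t$ near $t_{0}$ there are no other critical points
with values in $[h-\varepsilon,h]$, and $\chi(g_{t},h-\varepsilon)$ is
independent of $t$. In going from the level $h-\varepsilon$ to $h$ we
pass the points with $\partial_{t}u>0$ if $t<t_{0}$, and those with
$\partial_{t}u<0$ if $t>t_{0}$. With $j=\ind D^{2}u$, we obtain from
\eqref{cell}
$$
\chi(t_{0}-)-\chi(t_{0}+)\leq\sum_{\partial_{t}u>0,\,j\leq J}(-1)^{J-j}
-\sum_{\partial_{t}u<0,\,j<J}(-1)^{J-j}.
$$
The right side is the part of the sum in \eqref{count} with $t=t_{0}$.
Hence the whole sum is at least $\chi(-\infty)-\chi(\infty)$. For large
$|t|$ the function $g_{t}$ is quadratic. So this difference is
$(-1)^{J-\ind M}\sign\tau$ if $\ind M<J$, and zero otherwise. As
$\ind X\ne J$, it equals $\sign\Det_{J}X$. \qed

\begin{lemma}\label{lem crit}
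Let $p>1$, $\mu>0$, $\delta'\in(0,\delta)$, and let
$\Gamma^{0}\subset\bS$ be an open convex cone containing the positive
definite elements of $\bS$. Let $\Psi$ be continuous on $\Gamma^{0}$ and
positive homogeneous of degree $p$, with $\Psi(I)>0$. Assume that

(a) $\langle\Psi(I+\cH v)\rangle\geq\Psi(I)$ for every smooth periodic
$v$ such that $I+\cH v\in\Gamma^{0}$ everywhere;

(b) $\Psi(X)\leq N|X|^{p}$, and $\limsup\Psi\leq0$ at each point of
$\partial\Gamma^{0}$;

(c) $\Psi(X)>0$ implies $\mu\tau+P^{-}_{\delta'}(M)\geq0$.

Then $p$ is admissible.
\end{lemma}

Proof. Introduce the closed convex cone
$$
\Gamma=\{X\in\bar\Gamma^{0}:\mu\tau+P^{-}_{\delta'}(M)\geq0\}
$$
and put $P(X)=\mu\tau+P^{-}_{\delta}(M)$. By \eqref{gap}, (b), and (c)
\begin{equation}\label{cone}
|X|\leq NP(X)\ \text{ on }\Gamma,\qquad
\limsup_{\varepsilon\downarrow0}\Psi(X+\varepsilon I)\leq0
\ \text{ on }\partial\Gamma.
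\end{equation}

{\em Step 1: a periodic obstacle}. Take $u$ as in \eqref{A}. We may
suppose that $\inf_{Q'}u=3$, and we have to estimate the norm of
$(\cP u)_{-}$ from below. In the parabolic case subtract from $u$ a
smooth nonincreasing function of $t$ which is large at $t=-R^{2}$ and
vanishes from a time preceding $\bar Q'$ onward. This does not decrease
$\cP u$, and now $u\leq0$ on all of $\partial Q_{R}$. Next, dilate $t$ so
that $\cP u$ becomes $-P(-\cH u)$, keeping the notation for the sets.
After mollifying we may assume that $u$ is smooth near the closure of
an open set $G$ with $Q'\Subset G\Subset Q_{R}$, that $u\leq1$ on
$\partial G$, and that $u\geq2$ on $Q'$.

Let $q=t+|x|^{2}/2$, $C=1+2\sup_{Q_{R}}|q|$, and $\phi=-Cu-q$. Then
$\sup_{Q'}\phi<\inf_{\partial G}\phi$. Choose $\ell$ so that $Q'$
contains a closed cube of side $\ell$, and set
$$
\psi(z)=\min\{\phi(z+k):k\in\ell\bZ^{n},\ z+k\in G\}.
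$$
Points near $\partial G$ do not give the minimum. So locally $\psi$ is
the minimum of finitely many smooth functions. It is periodic,
Lipschitz, and semiconcave in $z$.

{\em Step 2: the envelope}. The cone $\Gamma$ contains all nonnegative
elements of $\bS$, and $\mu\tau+\tr M\geq0$ on it. Therefore it is the
intersection of half-spaces $\{\tr AX\geq0\}$ with positive definite
$A\in\bS$. Let $\cV$ be the set of continuous periodic $v\leq\psi$ such
that $\tr A(I+\cH v)\geq0$ in the sense of distributions for all these
$A$. Each inequality says that $v+q$ is subharmonic (subcaloric) in
suitable coordinates. Hence $\cV$ is convex and closed under maxima and
uniform limits. It contains the constant $\min\psi$.

Let $w=\sup_{\cV}v$. If $v\in\cV$ and $h\in\bR^{n}$, then
$v(\cdot+h)-N_{1}|h|\in\cV$, where $N_{1}$ depends on $\psi$. It
follows that $w$ is Lipschitz and, by Dini's theorem, that $w\in\cV$.
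Similarly,
$$
\tfrac12\big(w(\cdot+h)+w(\cdot-h)\big)-N_{1}|h|^{2}\in\cV,
$$
so $w$ is semiconcave. As $\partial_{t}w$ is bounded and
$\mu\partial_{t}w+\Delta w\geq-\mu-d$, the function $X=I+\cH w$ is
bounded, and $X\in\Gamma$ (a.e.).

At almost every $z_{0}$ the semiconcave function $w$ has a second-order
Taylor polynomial $T$ in $z$, and $X(z_{0})=I+\cH T(z_{0})$. Suppose
that $X(z_{0})$ is interior to $\Gamma$ and $w(z_{0})<\psi(z_{0})$. Take
$\varepsilon$ small and then $r$ small. In the ball $|z-z_{0}|<r$
replace $w$ with
$$
\max\big(w,\ T+\varepsilon(r^{2}/2-|z-z_{0}|^{2})\big),
$$
and extend the change periodically. We get an element of $\cV$ which
exceeds $w$ at $z_{0}$, a contradiction. Thus $X\in\partial\Gamma$
(a.e.) on $\{w<\psi\}$.

At almost every point of $\{w=\psi\}$ some $\phi(\cdot+k)$ touches $w$
from above, so that $X(z)\leq-C\cH u(z+k)$. By \eqref{cone},
$|X(z)|\leq NP(-\cH u(z+k))$ there.

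{\em Step 3}. Apply (a) to mollifications of $w/(1+\varepsilon)$, which
is possible since $\Gamma$ is convex. By dominated convergence
$\langle\Psi(X+\varepsilon I)\rangle\geq\Psi(I)$. Let
$\varepsilon\downarrow0$ and use Fatou's lemma, (b), and \eqref{cone}:
$$
\Psi(I)\leq N\langle|X|^{p}I_{w=\psi}\rangle
\leq N\ell^{-n}\int_{G}\big(P(-\cH u)\big)_{+}^{p}\,dz.
$$
The constants here do not involve $N_{1}$ or $u$, and \eqref{A}
follows. \qed

\medskip

Let $\sigma_{l}$ be the elementary symmetric functions on $\bR^{n}$ and
let $\Gamma_{k}=\{\sigma_{1}>0,...,\sigma_{k}>0\}$. We use the following
standard facts (see \cite{CNS}). The cone $\Gamma_{k}$ is convex,
contains the positive orthant, and $\sigma_{k}=0$ on its boundary. Its
elements have at least $k$ positive entries, and deleting one entry
gives an element of $\Gamma_{k-1}$. The symmetric matrices with
eigenvalues in $\Gamma_{k}$ also form a convex cone. Symmetric functions
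of $\xi\in\bR^{n}$ are applied to matrices through their eigenvalues.

Let $1\leq k\leq n-1$ and $k<p<k+1$. Denote by $\xi_{(k)}$ the $k$th
largest entry of $\xi$. For $r>0$ define
$$
W(\xi,r)=(-1)^{k}\sum_{l=0}^{n}
\frac{(-1)^{l}\sigma_{l}(\xi)r^{p-l}}{p-l},
$$
so that
\begin{equation}\label{Wr}
\partial_{r}W(\xi,r)=(-1)^{k}r^{p-n-1}\prod_{i}(r-\xi_{i}).
\end{equation}
For $\xi\in\Gamma_{k}$ put
\begin{equation}\label{Psi}
\Psi(\xi)=W(\xi,\xi_{(k)}),\quad
\cU=\{\xi\in\Gamma_{k}:\Psi(\xi)>0\}.
\end{equation}
The next lemma is proved in Section \ref{sec app}.

\begin{lemma}\label{lem alg}
(i) We have $\Psi(1,...,1)>0$, $\Psi(\xi)\leq N|\xi|^{p}$, and
$\limsup\Psi\leq0$ at each point of $\partial\Gamma_{k}$.

(ii) Let $\xi\in\cU$, and let $\bar\xi$ be obtained by replacing each
entry in some group of entries with the mean of the group. Then the
segment $[\xi,\bar\xi]$ lies in $\cU$.

(iii) If $p>p_{*}(n,\delta)$, then $P^{-}_{\delta}>0$ on $\cU$.
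\end{lemma}

{\bf Proof of Theorem \ref{thm A}}. We may assume that $p$ is not an
integer and $p<n$. Take $\Psi$ from \eqref{Psi} and
$\Gamma^{0}=\Gamma_{k}\cap\bS$. Condition (b) of Lemma \ref{lem crit}
holds by Lemma \ref{lem alg}(i). If $X$ ranges over a compact subset of
$\Gamma^{0}$ and $r_{0}$ is small, then by \eqref{Wr}
$$
\Psi(X)=W(X,r_{0})+\int_{r_{0}}^{\infty}s^{p-n-1}\Det_{n-k}(X-sI)\,ds.
$$
By the first assertion of Lemma \ref{lem morse}, applied to multiples of
$I$, we have $\langle\sigma_{l}(I+\cH v)\rangle=\sigma_{l}(I)$ for all
$l$. The second assertion applies to $(1-s)I$ for $s\ne1$, since its
index is $0$ or $n$. This proves (a). So far we have not used that
$p>p_{*}(n,\delta)$.

By continuity there is a $\delta'<\delta$ with $p>p_{*}(n,\delta')$.
Since $\tau+P^{-}_{\delta'}(M)\geq P^{-}_{\delta'}(X)$, Lemma
\ref{lem alg}(iii) gives (c) with $\mu=1$. \qed

\mysection{Equations with constant coefficients}\label{sec const}

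In this section $p$ is admissible and $\bar F(M)=\sup_{a\in A}\tr aM$
for some nonempty $A\subset\cS_{\delta}$. We rely on two known results.

The first is the Evans--Krylov theorem (see \cite{Kr85}). For smooth
$g$ and continuous data on $\partial'Q_{r}$ the equation
$\partial_{t}v+\bar F(D^{2}v)+g=0$ has a solution in
$C^{2}(Q_{r})\cap C(\bar Q_{r})$. If $g=0$ and $r=2$, then
\begin{equation}\label{EK}
\|v\|_{C^{2+\alpha}(Q_{1})}\leq N\sup_{Q_{2}}|v|,
\end{equation}
where $\alpha\in(0,1)$ and $N$ depend only on $d$ and $\delta$.

The second is Theorem 4.1 of \cite{Kr10}, which we state after a
dilation. Let $C=[t_{0},t_{0}+8]\times(x_{0}+\bar B_{2})$, and let
$L=\partial_{t}+a^{ij}D_{ij}$ have measurable $\cS_{\delta/2}$-valued
coefficients. If $\phi\in C^{1,2}(C)$, $\phi\geq0$, and $L\phi\leq0$,
then for $s>0$
\begin{equation}\label{Kr}
|C\cap\{t>t_{0}+4,\ -L\phi\geq s\}|
\leq N\big(\phi(t_{0},x_{0})/s\big)^{2\gamma},
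\end{equation}
where $\gamma\in(0,1/2)$ and $N$ depend only on $d$ and $\delta$. In the
elliptic case we apply this to functions independent of $t$.

Put $\cG u=\min_{a\in\cS_{\delta}}|\partial_{t}u+a^{ij}D_{ij}u|$. The
following extends Lin's estimate \cite{Li} to all admissible exponents.

\begin{lemma}\label{lem lin}
Let $u\in C^{2}(Q_{4})\cap C(\bar Q_{4})$ vanish on $\partial'Q_{4}$,
and let $\cG u\leq g\in C(\bar Q_{4})$. Then
$$
\|D^{2}u\|_{\cL_{\gamma}(Q_{1})}\leq N(d,\delta,p)\|g\|_{\cL_{p}(Q_{4})}.
$$
The same holds with $g=\cG u$ if $u\in W_{p}$ has compact support in
$Q_{4}$.
\end{lemma}

Proof. The second assertion follows from the first by approximation.
In the first we may assume that $g$ is smooth and positive. Let $w$
solve $\cP w=-g$ in $Q_{4}$, $w=0$ on $\partial'Q_{4}$. Both functions
$\phi=w\pm u$ satisfy $\partial_{t}\phi+P^{-}_{\delta}(D^{2}\phi)\leq0$.
By the maximum principle $0\leq\phi\leq2w$. Choose $L$ so that
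$L\phi=\partial_{t}\phi+P^{-}_{\delta/2}(D^{2}\phi)$. Then
$-L\phi\geq(\delta/2)|D^{2}\phi|$ by \eqref{gap}.

By \eqref{A} there is a point $(t_{0},x_{0})\in(-7,-5)\times B_{1}$ at
which $w\leq N\|g\|_{\cL_{p}(Q_{4})}$. The corresponding cylinder $C$
lies in $(-16,16)\times B_{4}$, and its upper half contains
$(-1,1)\times B_{1}$. Thus \eqref{Kr} gives the required estimate for
$D^{2}(w\pm u)$, and hence for $D^{2}u$. \qed

\begin{lemma}\label{lem osc}
Let $r>0$, $\nu\geq8$, $u\in W_{p}(Q_{\nu r})$, and
$g=\partial_{t}u+\bar F(D^{2}u)$. Then with $N=N(d,\delta,p)$
\begin{multline*}
\Big(\frac1{|Q_{r}|^{2}}\int_{Q_{r}}\int_{Q_{r}}
|D^{2}u(z)-D^{2}u(z')|^{\gamma}\,dzdz'\Big)^{1/\gamma}\\
\leq N\nu^{(d+2)/\gamma}(|g|^{p})^{1/p}_{Q_{\nu r}}
+N\nu^{-\alpha}(|D^{2}u|^{p})^{1/p}_{Q_{\nu r}}.
\end{multline*}
\end{lemma}

Proof. We may assume that $\nu r=4$ and that $u$ is smooth in
$\bar Q_{4}$. Let $v$ solve $\partial_{t}v+\bar F(D^{2}v)=0$ in $Q_{4}$,
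$v=u$ on $\partial'Q_{4}$. Then $\cG(u-v)\leq|g|$, and by Lemma
\ref{lem lin}
\begin{equation}\label{uv}
\|D^{2}(u-v)\|_{\cL_{\gamma}(Q_{1})}\leq N\|g\|_{\cL_{p}(Q_{4})}.
\end{equation}

We have no estimate of $\sup|v|$, so we argue as follows. Apply
\eqref{EK} after subtracting from $v$ an affine function of $x$, and
use $|\partial_{t}v|\leq N|D^{2}v|$. If $z+Q_{2s}\subset Q_{1}$, this
gives
\begin{equation}\label{EK2}
s^{\alpha}[D^{2}v]_{C^{\alpha}(z+Q_{s})}\leq N\sup_{z+Q_{2s}}|D^{2}v|.
\end{equation}
Averaging over $z+Q_{\varepsilon s}$, $\varepsilon\in(0,1)$, we find
$$
|D^{2}v(z)|\leq N\varepsilon^{\alpha}\sup_{z+Q_{2s}}|D^{2}v|
+N(\varepsilon s)^{-(d+2)/\gamma}\|D^{2}v\|_{\cL_{\gamma}(Q_{1})}.
$$
Let $s=s(z)$ be the largest number with $z+Q_{4s}\subset Q_{1}$.
Multiply by $s^{(d+2)/\gamma}$ and take the supremum over $z\in Q_{1}$.
For small $\varepsilon$ the first term on the right is absorbed.
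Together with \eqref{EK2} and \eqref{uv} this yields
$$
[D^{2}v]_{C^{\alpha}(Q_{1/2})}\leq N\|D^{2}v\|_{\cL_{\gamma}(Q_{1})}
\leq N\|g\|_{\cL_{p}(Q_{4})}+N\|D^{2}u\|_{\cL_{p}(Q_{4})}.
$$
Since $r=4/\nu\leq1/2$, it remains to use this for $v$ and \eqref{uv}
for $u-v$. \qed

\mysection{Proof of Theorem \protect\ref{thm main}(i)}\label{sec proof}

In the parabolic case the data depend on $z\in\bR^{d+1}$, the term
$\partial_{t}u$ is added to the left side of \eqref{main}, and $Q_{r}$
replaces $B_{r}$ in Assumption \ref{vmo}. In view of Theorem
\ref{thm A} it suffices to prove the following.

\begin{theorem}\label{thm gen}
In either case, if $p$ is greater than some admissible exponent
$p_{1}$, then assertion (i) of Theorem \ref{thm main} holds in $W_{p}$.
\end{theorem}

In the three lemmas below $p$ is any exponent of this kind.

\begin{lemma}\label{lem vmo}
There are $\theta>0$ and $N$, depending only on $d,\delta,p$, such that
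under Assumption \ref{vmo}
$$
\|D^{2}u\|_{p}\leq N\|\partial_{t}u+F(D^{2}u,\cdot)\|_{p}
$$
for all $u\in W_{p}$ vanishing outside a translate $Q^{0}$ of
$Q_{R_{0}}$.
\end{lemma}

Proof. We follow Section 3 of \cite{Kr10}. Put
$g=\partial_{t}u+F(D^{2}u,\cdot)$ and fix $p_{2}\in(p_{1},p)$. For a
translate $Q$ of $Q_{\nu r}$ let $\bar F$ be the average of $F$ over $Q$
if $\nu r\leq R_{0}$, and over $Q^{0}$ otherwise. It is convex, positive
homogeneous, and at most $P^{+}_{\delta}$, so it has the form required
in Section \ref{sec const}. Also
$$
|\partial_{t}u+\bar F(D^{2}u)|\leq|g|+h|D^{2}u|,\quad
h=I_{Q^{0}}\sup_{|M|=1}|F(M,\cdot)-\bar F(M)|,
$$
where $h\leq N$ and $(h)_{Q}\leq\theta$. Lemma \ref{lem osc} with
exponent $p_{1}$ and H\"older's inequality give
\begin{multline*}
(D^{2}u)^{\sharp}_{\gamma}
\leq N\nu^{(d+2)/\gamma}\bM^{1/p_{1}}(|g|^{p_{1}})\\
+N\big(\nu^{(d+2)/\gamma}\theta^{1/p_{1}-1/p_{2}}+\nu^{-\alpha}\big)
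\bM^{1/p_{2}}(|D^{2}u|^{p_{2}}).
\end{multline*}
Here $\bM$ is the maximal operator over translates of the sets $Q_{r}$.
The function $(D^{2}u)^{\sharp}_{\gamma}(z)$ is the supremum of the left
side in Lemma \ref{lem osc} with $Q_{r}$ replaced by the (parabolic)
dyadic cubes containing $z$. Theorem 5.3 of \cite{Kr10} states that
$\|v\|_{p}\leq N\|v^{\sharp}_{\gamma}\|_{p}$ for $v\in\cL_{p}$, $p>1$.
Apply it and the Hardy--Littlewood theorem. Then take $\nu$ large and
$\theta$ small. \qed

\begin{lemma}\label{lem block}
Let $g\geq0$ be continuous and vanish outside $Q_{R}$. Then there is a
nonnegative $U\in C^{2}$ vanishing outside $Q_{5R}$ such that
$$
\cP U\leq-g+N\|g\|_{p}I_{Q_{5R}},\quad\|U\|_{W_{p}}\leq N\|g\|_{p},
$$
where $N=N(d,\delta,p,R)$.
\end{lemma}

Proof. Replace $g$ with a smooth majorant supported in $Q_{2R}$ whose
norm is at most $2\|g\|_{p}$. Let $w\geq0$ solve $\cP w=-g$ in $Q_{6R}$,
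$w=0$ on $\partial'Q_{6R}$. Outside $Q_{2R}$ it satisfies a homogeneous
linear equation with $\cS_{\delta}$-valued coefficients. By the
Krylov--Safonov Harnack inequality (see \cite{Kr85}), each point of
$\bar Q_{5R}\setminus Q_{3R}$ has a neighborhood on which
$w\leq N\inf_{Q'}w$. Here $Q'\Subset Q_{6R}$ is a small open set, and
$Q'$, $N$, and the neighborhood are independent of $w$. So \eqref{A} and
\eqref{EK} imply
$$
w+|Dw|\leq N\|g\|_{p}\quad\text{on}\quad\bar Q_{5R}\setminus Q_{3R}.
$$
Take a nonnegative $\zeta\in C^{\infty}_{0}(Q_{5R})$ equal to one on
$Q_{3R}$, and put $U=\zeta w$. Then
$|\cP U+g|\leq N\|g\|_{p}I_{Q_{5R}}$. Lemma \ref{lem vmo} applies to
$F=P^{+}_{\delta}$ with any $R_{0}$ and estimates $D^{2}U$. The equation
estimates $\partial_{t}U$, and Poincar\'e's inequality estimates $U$ and
$DU$. \qed

\medskip

The next lemma takes the place of the maximum principle.

\begin{lemma}\label{lem max}
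For $\lambda>0$ and $u\in W_{p}$ we have
$$
\|u_{+}\|_{p}\leq N(d,\delta,p,K,\lambda)
\big\|(\cP u+K|Du|+Ku_{-}-\lambda u)_{-}\big\|_{p}.
$$
\end{lemma}

Proof. First let $g\geq0$ be continuous and vanish outside $Q_{1}$.
Put $g_{0}=g$, $q_{0}=p$. Given $g_{j}$, let $U_{j}$ be the function
from Lemma \ref{lem block} with exponent $q_{j}$, and put
$g_{j+1}=K|DU_{j}|$. If $q_{j}<d+3$, define
$1/q_{j+1}=1/q_{j}-1/(d+3)$. By embedding theorems
$\|g_{j+1}\|_{q_{j+1}}\leq N\|g_{j}\|_{q_{j}}$. After finitely many
steps $q_{j}\geq d+3$. Then $g_{j+1}\leq N\|g\|_{p}$, and we stop. Since
$\cP$ is subadditive, $U=\sum U_{j}$ satisfies
$$
\cP U+K|DU|\leq-g+N\|g\|_{p}I_{Q_{R}},\quad\|U\|_{p}\leq N\|g\|_{p},
$$
and vanishes outside $Q_{R}$, where $R=R(d,p)$. Choose $\varepsilon>0$ so
small that
\begin{equation}\label{bar}
\Theta(z):=\exp\big(-\varepsilon\sqrt{1+|z|^{2}}\big)
\quad\text{satisfies}\quad
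\cP\Theta+K|D\Theta|\leq\lambda\Theta/2.
\end{equation}
For suitable $N$ the function $V=U+N\|g\|_{p}\Theta$ obeys
\begin{equation}\label{sup}
V\geq0,\quad\cP V+K|DV|-\lambda V\leq-g.
\end{equation}

Now let $g\geq0$ be any continuous function with compact support. Use a
partition of unity to write it as a finite sum of functions $g^{k}\geq0$
supported in the translates $k+Q_{1}$, where $k$ runs over a fixed
lattice. The sum $V$ of the corresponding functions satisfies
\eqref{sup}. The supports of the $U^{k}$ have bounded overlap and
$\Theta$ decays exponentially. Therefore
$$
\|V\|_{p}^{p}\leq N\sum_{k}\|g^{k}\|_{p}^{p}\leq N\|g\|^{p}_{p}.
$$

Both sides of the asserted inequality are continuous on $W_{p}$, so we
may take $u\in C^{\infty}_{0}$. Let $g$ be the function under the norm
on the right. At a positive maximum of $u-V$ we would have $u_{-}=0$
and
$$
-g\leq\cP u+K|Du|-\lambda u<\cP V+K|DV|-\lambda V\leq-g.
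$$
Hence $u_{+}\leq V$. \qed

\medskip

{\bf Proof of Theorem \ref{thm gen}}. Take $\theta$ from Lemma
\ref{lem vmo}.

{\em Uniqueness and the estimate}. If $u$ is the difference of two
solutions, then $\cP u+K|Du|+Ku_{-}-\lambda u\geq0$. So Lemma
\ref{lem max} gives uniqueness. If $u$ is a solution, the same
expression for $u$ and for $-u$ is at least $-\bar f$. Hence
$\|u\|_{p}\leq N\|\bar f\|_{p}$.

Apply Lemma \ref{lem vmo} to $u\zeta(\cdot-z_{0})$, where
$0\leq\zeta\in C^{\infty}_{0}(Q_{R_{0}})$, $\zeta\not\equiv0$, and
integrate the $p$th powers in $z_{0}$. This gives
$$
\|D^{2}u\|_{p}\leq N(\|\bar f\|_{p}+\|Du\|_{p}+\|u\|_{p}).
$$
By interpolation and the equation, $\|u\|_{W_{p}}\leq N\|\bar f\|_{p}$.
If $\lambda\geq K+K^{2}+R_{0}^{-2}$, a dilation reduces \eqref{est} to
the case $\lambda=1$, $K=2$, $R_{0}=1$.

{\em Existence}. Write the equation as
$\partial_{t}u+H(D^{2}u,Du,u,z)-\lambda u=0$, and abbreviate the middle
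term to $H[u]$. Let $\phi_{k}$ be standard mollifiers, and let
$\zeta_{k}\in C^{\infty}_{0}$ take values in $[0,1]$ and equal one on
$Q_{k}$. For each measurable function $\omega(z)$ convolve $a,b,c,f$,
evaluated at $(\omega(z),z)$, with $\phi_{k}$, and multiply the last
convolution by $\zeta_{k}$. Let $H_{k}$ be the Bellman operator formed
from all these coefficients. They are smooth uniformly in
$\omega(\cdot)$, so countably many $\omega(\cdot)$ suffice.

By choosing $\omega(\cdot)$ nearly optimal we see that
$H_{k}=H*\phi_{k}$ for $z\in Q_{k}$, and that the principal part of
$H_{k}$ is $F*\phi_{k}$. The latter satisfies Assumption \ref{vmo} with
the same $\theta$ and $R_{0}$. The free terms are dominated by
$\zeta_{k}(\bar f*\phi_{k})$.

By the classical theory of Bellman's equations with smooth coefficients
(see \cite{Kr85}), the equation with $H_{k}$ has a solution $u_{k}$ with
finite $C^{2+\alpha}(\bR^{n})$-norm. The maximum principle and
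\eqref{bar} give $|u_{k}|\leq N_{k}\Theta$. By interpolation the
derivatives also decay exponentially, so $u_{k}\in W_{p}$. By the first
part of the proof the $u_{k}$ are bounded in $W_{p}$. Along a
subsequence $u_{k}\to u$ weakly in $W_{p}$, and $u_{k}$, $Du_{k}$
converge locally in $\cL_{p}$.

For almost every $z$ we have $H_{k}\to H$ locally uniformly in the other
arguments. Hence $e_{k}=H[u_{k}]-H_{k}[u_{k}]\to0$ locally in measure.
Being bounded in $\cL_{p}$, the $e_{k}$ tend to zero locally in
$\cL_{p_{1}}$. For $w=u_{k}-u_{l}$ we have
$$
\cG w\leq|e_{k}|+|e_{l}|+N(|Dw|+|w|).
$$
Apply the translates of Lemma \ref{lem lin}, with exponent $p_{1}$, to
$w$ times a cut-off function. It follows that $D^{2}u_{k}$ converges
locally in measure, and therefore locally in $\cL_{1}$. Thus
$H[u_{k}]\to H[u]$ locally in $\cL_{1}$, and $u$ is a solution. \qed

\mysection{Proof of Theorem \protect\ref{thm main}(ii)}\label{sec ex}

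\begin{theorem}\label{thm ex}
Let $p_{0}=p_{*}(d,\delta)$ with $d\geq2$. In the parabolic case with
$(d-1)\delta\leq1$ we also allow $p_{0}=1+d(1-\delta)/(1+\delta)$. Then
assertion (ii) of Theorem \ref{thm main} holds for the equation
$\cP u-\lambda u+f=0$ in $W_{p}$, with $p_{0}$ in place of $p_{*}$.
\end{theorem}

Proof. Put $P(X)=\tau+P^{-}_{\delta}(M)$.

{\em Step 1: a random diagonal matrix}. To each diagonal position we
assign an upper value $\alpha_{i}$ and a lower value $-\alpha'_{i}$, and
we fix an integer $m$.

For $p_{0}=p_{*}$ let $m$ give the maximum in the definition of
$p_{*}$. The values are $1$ and $-\rho$, where $\rho=\delta^{2}(d-m)/m$.
The entry $\tau$, if present, is kept equal to zero.

For the second value of $p_{0}$ let $m=1$. The values are $1$ and
$-\delta$ for the entries of $M$, and $1-(d-1)\delta$ and $-d\delta$
for $\tau$.

In both cases $P(X)=0$ when exactly $m$ entries take their lower value
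and the others their upper value.

Start with the upper values. In round $k=1,2,...$ replace the entries,
one after another, with $(k+1)\alpha_{i}$ or $-(k+1)\alpha'_{i}$, with
probabilities preserving the mean. Thus an upper entry becomes lower,
and a lower entry becomes upper, with probabilities
$$
\frac{\alpha_{i}}{(\alpha_{i}+\alpha'_{i})(k+1)}\quad\text{and}\quad
\frac{\alpha'_{i}}{(\alpha_{i}+\alpha'_{i})(k+1)},
$$
respectively. Stop as soon as $m$ entries are negative. If this happens
in round $k$, then $|M|\geq k/N$. Also $|P(X)|\leq N$, because $X$ is at
a bounded distance from a zero of $P$.

In the first case let $h_{0},...,h_{m-1}>0$, $h_{m}=0$ solve \eqref{rec}
with $\kappa=p_{0}$. In the second let $h_{0}=1$, $h_{1}=0$, and note
that $\sum\alpha_{i}/(\alpha_{i}+\alpha'_{i})=p_{0}$. In either case, if
$j$ is the number of negative entries, round $k$ multiplies the
expectation of $h_{j}$ by a positive factor $1-p_{0}/k+O(k^{-2})$.
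Therefore the probability of reaching round $k$ lies between
$k^{-p_{0}}/N$ and $Nk^{-p_{0}}$.

{\em Step 2: realization}. Let $X=\pi_{1}X_{1}+\pi_{2}X_{2}$ be a convex
combination of diagonal matrices differing in one entry, let $G$ be
open and bounded, and let $\varepsilon>0$. There is a
$\phi\in C^{\infty}_{0}(G)$ such that $|\phi|\leq\varepsilon$,
$|X+\cH\phi|\leq\max|X_{j}|+1$, and $X+\cH\phi=X_{j}$ on an open set of
measure between $(1-\varepsilon)\pi_{j}|G|$ and $\pi_{j}|G|$, $j=1,2$.
Indeed, take
$$
\phi=\ell^{2}\zeta(z)\psi(x^{i}/\ell)\quad\text{or}\quad
\phi=\ell\zeta(z)\psi'(t/\ell)
$$
with small $\ell$. Here the cut-off function $\zeta$ equals one on most
of $G$. The smooth periodic function $\psi$ is such that $\psi''$ lies
between the two increments of the entry and equals them on fractions of
the period close to $\pi_{1}$ and $\pi_{2}$.

Take $u_{1}\in C^{\infty}_{0}$ such that $\cH u_{1}$ is the initial
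matrix on the unit cube $G_{1}$. Perform the replacements of Step 1
successively by this construction, losing at most the fraction $2^{-k}$
of each measure in round $k$. We get $u_{k}\in C^{\infty}_{0}$ and
decreasing open sets $G_{k}$, corresponding to the trajectories which
reach round $k$, such that
$$
u_{k+1}-u_{k}\in C^{\infty}_{0}(G_{k}),\quad|u_{k+1}-u_{k}|\leq2^{-k},
\quad|\cH u_{k+1}|\leq Nk.
$$
The measure of the set corresponding to a trajectory is at most its
probability and at least $\prod_{k}(1-2^{-k})$ times it. In particular,
$|G_{k}|\leq Nk^{-p_{0}}$. On $G_{k}\setminus G_{k+1}$ we have
$|P(\cH u_{k+1})|\leq N$ outside a set of measure at most $2^{-k}$.

The $u_{k}$ converge uniformly to a compactly supported function $u$.
Since $|\cH u_{l}|\leq N+N\sum_{k}I_{G_{k}}$, they also converge in
$W_{p}$ for every $p<p_{0}$. Furthermore,
$$
P(\cH u)\in\bigcap_{q<\infty}\cL_{q},\quad
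\sup_{k}\|P(\cH u_{k})\|_{p_{0}}<\infty,\quad D^{2}u\notin\cL_{p_{0}}.
$$
The last relation holds because the number of the stopping round has
infinite moment of order $p_{0}$.

{\em Step 3}. We have $\cP(-u_{k})=-P(\cH u_{k})$, and
$\|D^{2}u_{k}\|_{p_{0}}\to\infty$ by Fatou's lemma. So the functions
$-u_{k}$ disprove \eqref{est} for $p=p_{0}$.

Let $p<p_{0}$. The function $-u\in W_{p}$ solves the equation with
$f=P(\cH u)-\lambda u$. We look for another solution in the form
$\Theta v$, with $\Theta$ from \eqref{bar} for $K=0$. For $v$ we get an
equation of type \eqref{main} with constant matrices $a\in\cS_{\delta}$,
with $\lambda/2$ in place of $\lambda$, with free term $f/\Theta$, and
with the bounded coefficients
$$
b=2aD\Theta/\Theta,\quad
c=\lambda/2-(\partial_{t}\Theta+a^{ij}D_{ij}\Theta)/\Theta\geq0.
$$
By Theorems \ref{thm A} and \ref{thm gen} it has a solution
$v\in W_{n+1}$. By H\"older's inequality
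$\Theta v\in W_{p}\cap W_{p_{0}}$. Hence $\Theta v\ne-u$. \qed

\begin{remark}\label{rem dim}
We can run the construction for a dimension $d'<d$ and keep the other
entries equal to zero. By Theorem \ref{thm main}(i) it follows that
$p_{*}(d',\delta)\leq p_{*}(d,\delta)$. So the additional maximum over
lower dimensions in the formula of \cite{CTW} can be omitted.
\end{remark}

\mysection{Parabolic equations}\label{sec par}

Here we consider only the parabolic case. Let $q_{*}=q_{*}(d,\delta)$
be the infimum of those $q\geq1$ for which the parabolic version of
Theorem \ref{thm main}(i), described at the beginning of Section
\ref{sec proof}, holds in $W^{1,2}_{p}(\bR^{d+1})$ for all $p>q$. Set
$p_{*}(1,\delta)=1$ and
$$
q(\delta)=1+d\,\frac{1-\delta}{1+\delta}=d+1-\frac{2d\delta}{1+\delta}.
$$

\begin{theorem}\label{thm par}
(i) We have $p_{*}(d,\delta)\leq q_{*}\leq p_{*}(d+1,\delta)$.

(ii) If $\eta\in(0,1)$ and $\eta^{2}(1+(d-1)\eta)<d^{2}\delta^{2}$, then
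$q_{*}\leq d+1-2\eta/(1+\eta)$.

(iii) If $(d-1)\delta\leq1$, then $q_{*}\geq q(\delta)$. If in addition
$d=1$ or $(2d-1)\delta>1$, then $q_{*}=q(\delta)$.

In particular, $q_{*}=d+1-2d\delta+O(\delta^{2})$ as $\delta\to0$ for
each $d$.
\end{theorem}

For example, for $d=2$ and $\delta>1/3$ the critical exponent is
$(3-\delta)/(1+\delta)$. We do not know whether $q_{*}=q(\delta)$ for
all small $\delta$ when $d\geq2$. Sobolev and Aleksandrov estimates for
linear equations with measurable coefficients and $d=1$ are the subject
of \cite{DL}, and no priority is claimed here in that case.

The lower bounds are contained in Theorem \ref{thm ex}. The upper
bounds follow from Theorem \ref{thm gen}, combined with Theorem
\ref{thm A} and the next two lemmas. For $d=1$ one lets
$\eta\uparrow\delta$ in (ii).

\begin{lemma}
Let $\eta$ be as in Theorem \ref{thm par}(ii) and
$\beta=2\eta/(1+\eta)$. Then $p=d+1-\beta$ is admissible.
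\end{lemma}

Proof. Define $\delta'<\delta$ and $\mu$ by
$$
\eta^{2}(1+(d-1)\eta)=(d\delta')^{2},\quad\mu=d\delta'/\eta.
$$
Let $\xi_{1}\leq\xi_{2}$ be the two least eigenvalues of $X$, and let
$\Gamma^{0}$ be the convex cone $\{\xi_{1}+\xi_{2}>0\}$. For $i=1,...,d$
let $S_{i}$ be the diagonal matrix with $1$ in the positions of $t$ and
$x^{i}$ and $\eta$ in the others. Put
$$
\Psi(X)=\sum_{i=1}^{d}\int_{0}^{\infty}
\big[\Det_{1}(X-sS_{i})-\Det_{1}X\big]s^{-\beta-1}\,ds.
$$
We have $\Det_{1}(X-sS_{i})=0$ for $s>|X|$, and $0<\beta<1$. So $\Psi$
is continuous on $\bS$ and homogeneous of degree $p$. Clearly
$\Psi(I)>0$. Condition (a) of Lemma \ref{lem crit} follows from Lemma
\ref{lem morse}, because $\Det_{1}=-\det$ on $\Gamma^{0}$ and
$\ind(I-sS_{i})\ne1$.

Suppose that $\xi_{1}<0<\xi_{2}$ and $\Psi(X)>0$. The matrix
$S_{i}^{1/2}X^{-1}S_{i}^{1/2}$ has exactly one negative eigenvalue. Let
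$a_{i}$ be any upper bound for its absolute value, and let $b_{i}>0$ be
any lower bound for the largest eigenvalue. Then
$$
\Det_{1}(X-sS_{i})\leq|\det X|(1+sa_{i})(1-sb_{i})_{+},\quad
\Det_{1}X=|\det X|.
$$
Since $\eta=\beta/(2-\beta)$, we have
$$
\int_{0}^{\infty}\big[(1+sa)(1-sb)_{+}-1\big]s^{-\beta-1}\,ds
=\frac{b^{\beta-1}(\eta a-b)}{\beta(1-\beta)}.
$$
Therefore
\begin{equation}\label{ab}
\sum_{i}b_{i}^{\beta-1}(\eta a_{i}-b_{i})>0.
\end{equation}

As $\eta I\leq S_{i}\leq I$, we can take $a_{i}=1/|\xi_{1}|$ and
$b_{i}=\eta/\xi_{2}$. This shows that $\xi_{1}+\xi_{2}>0$. The matrices
with $\xi_{2}>0$ are dense in $\partial\Gamma^{0}$, so (b) holds.

Condition (c) is obvious if $X\geq0$. For other $X\in\Gamma^{0}$ we have
$\xi_{1}<0<\xi_{2}$, and we use \eqref{ab}. If $\tau<0$, then $M>0$, and
we can take $a_{i}=1/|\tau|$ and $b_{i}=1/M_{ii}\leq(M^{-1})_{ii}$. By
\eqref{ab} and Chebyshev's sum inequality
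$$
|\tau|<\eta\frac{\sum M_{ii}^{1-\beta}}{\sum M_{ii}^{-\beta}}
\leq\frac{\eta}{d}\tr M,
$$
that is, $\mu\tau+\delta'\tr M>0$.

If $\tau>0$, take $b_{i}=1/\tau$ and $a_{i}=S_{i}e\cdot e/|\xi_{1}|$,
where $e$ is a unit eigenvector for $\xi_{1}$. Its $t$-component is
zero, so $\sum_{i}S_{i}e\cdot e=1+(d-1)\eta$. Now \eqref{ab} gives
$$
|\xi_{1}|<\tau\eta(1+(d-1)\eta)/d=\mu\delta'\tau.
$$
Hence $\mu\tau+P^{-}_{\delta'}(M)\geq\mu\tau-|\xi_{1}|/\delta'>0$. \qed

\begin{lemma}
Let $d\geq2$ and $1/(2d-1)<\delta'<\delta\leq1/(d-1)$. Then
$p=q(\delta')$ is admissible.
\end{lemma}

Proof. We have $\beta:=d+1-p\in(1,2)$. Take $\Psi$ from \eqref{Psi} with
$n=d+1$, $k=d-1$. Conditions (a) and (b) of Lemma \ref{lem crit} were
checked in the proof of Theorem \ref{thm A}. We verify (c), writing
$\delta$ in place of $\delta'$, with
$$
\mu=p(1+\delta)/2=(d+1-(d-1)\delta)/2\geq d/2.
$$
Suppose that $X\in\cU$ and $\mu\tau+P^{-}_{\delta}(M)<0$. Let $M$ have $m$
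negative eigenvalues, so that $m\leq n-k=2$. By Lemma
\ref{lem alg}(ii) we may assume that they all equal $-x$ and that the
other eigenvalues of $M$ equal $y$. Thus
$$
\Lambda:=\mu\tau-mx/\delta+(d-m)\delta y<0.
$$

{\em Case $m\leq1$}. If $\tau>y$, average $\tau$ with the entries $y$.
This decreases $\Lambda$, since $\mu>\delta$. Next move all entries
toward their common mean, which is positive, until the linear form
$\Lambda$ vanishes. We stay in $\cU$. Now $y$ is the largest entry and
has multiplicity at least $k$. Normalize so that $y=1$. Formulas
\eqref{h} and \eqref{h12} determine the symmetric biaffine function
$W((\tau,-x,1,...,1),1)$. For $m=1$ they give
$$
n\frac{\Psi(X)}{\Psi(I)}
=n+p(\tau-x-2)-\frac{p(p-1)}{d}(\tau-1)(x+1).
$$
For $m=0$ the same holds with $x=-1$. Substitute $\tau$ from
$\Lambda=0$. We obtain $0$ if $m=0$, and
$$
-\frac{2(1-\delta)}{\delta(1+\delta)^{2}}(x-\delta)^{2}
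$$
if $m=1$. This contradicts $X\in\cU$.

{\em Case $m=2$, $d=2$}. Here $\tau>0$. By Remark \ref{rem p},
$p=p_{*}(3,\delta_{1})$ with $\delta_{1}^{2}=2\delta/(3-\delta)$. Lemma
\ref{lem alg}(iii), applied with ellipticity constants decreasing to
$\delta_{1}$, gives $2x\leq\delta_{1}^{2}\tau\leq\delta\mu\tau$. So
$\Lambda\geq0$, a contradiction.

{\em Case $m=2$, $d\geq3$}. Here $\tau,y>0$. Put
$$
g(s)=(1-s/\tau)_{+}(1-s/y)_{+}^{d-2},\quad A=1/\tau+(d-2)/y,
$$
so that $-g'\geq Ag$. Termwise integration of \eqref{Wr} shows that
$\Psi(X)=\tau y^{d-2}(I_{2}-2xI_{1}+x^{2}I_{0})$, where
$$
I_{2}=\int_{0}^{\infty}gs^{1-\beta}\,ds,\quad
I_{1}=\int_{0}^{\infty}(1-g)s^{-\beta}\,ds,
$$
$$
I_{0}=\int_{0}^{\infty}(g-1+As)s^{-\beta-1}\,ds.
$$
Integration by parts gives $AI_{2}\leq(\beta-1)I_{1}$ and
$\beta I_{0}\leq AI_{1}$. Hence $\beta-1-2Ax+(Ax)^{2}/\beta>0$. Also
$Ax<1$, since $\sigma_{k}$ remains positive when one entry $-x$ is
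replaced with zero. It follows that $Ax<\beta-\sqrt\beta$.

On the other hand, $\delta=\beta/(2d-\beta)$. Therefore
$\delta\mu\geq\beta/4$ and $(d-2)\delta\geq\beta/5$. By Cauchy's
inequality
$$
A\delta\Lambda\geq\big(\sqrt{\delta\mu}+(d-2)\delta\big)^{2}-2Ax
\geq\beta\Big[\Big(\frac12+\frac{\sqrt\beta}{5}\Big)^{2}-2
+\frac{2}{\sqrt\beta}\Big].
$$
The expression in brackets decreases on $[1,2]$ and is positive at
$\beta=2$. This again contradicts $\Lambda<0$. \qed

\mysection{Appendix}\label{sec app}

{\bf Proof of Lemma \ref{lem alg}}. (i) By partial fractions
$$
\Psi(1,...,1)=(-1)^{n-k}n!\prod_{l=0}^{n}(p-l)^{-1}>0.
$$
For the upper bounds we use the two signs of \cite[Lemma 4.1]{CTW},
whose short proof we include. Let $\xi\in\Gamma_{k}$ and
$$
g(s)=\prod_{i}(1-s\xi_{i}),\quad
T_{k}(s)=(-1)^{k-1}\sum_{l<k}\sigma_{l}(\xi)(-s)^{l},\quad
E_{k}=(-1)^{k}g+T_{k}.
$$
We claim that $E_{k}\geq0$ on $[0,1/\xi_{(k)}]$ and $T_{k}\geq0$ on
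$[1/\xi_{(k)},\infty)$. For $0\leq s<1/\xi_{(1)}$ the vector $\xi^{s}$
with entries $\xi_{i}/(1-s\xi_{i})\geq\xi_{i}$ is in $\Gamma_{k}$, and
$(-1)^{k}g^{(k)}(s)=k!\,g(s)\sigma_{k}(\xi^{s})>0$. By Taylor's formula
$E_{k}\geq0$ on $[0,1/\xi_{(1)}]$. As $T_{1}=1$, this settles the case
$k=1$. For $k\geq2$ let hats refer to $\xi$ with its largest entry
deleted. Then
$$
T_{k}=(s\xi_{(1)}-1)\hat T_{k-1}+\sigma_{k-1}(\hat\xi)s^{k-1},\quad
E_{k}=(s\xi_{(1)}-1)\hat E_{k-1}+\sigma_{k-1}(\hat\xi)s^{k-1}.
$$
The claim for $s\geq1/\xi_{(1)}$ follows by induction.

With $r=\xi_{(k)}$ and any $R\geq|\xi|$, termwise integration gives
\begin{align*}
\Psi(\xi)&=-\int_{1/r}^{\infty}\frac{T_{k}\,ds}{s^{p+1}}
-\int_{1/R}^{1/r}\frac{E_{k}\,ds}{s^{p+1}}
+\sum_{l\geq k}\frac{(-1)^{k+l}\sigma_{l}(\xi)R^{p-l}}{p-l}\\
&\leq N\sigma_{k}(\xi)R^{p-k}+N|\xi|^{k+1}R^{p-k-1}.
\end{align*}
For $R=|\xi|$ we get $\Psi\leq N|\xi|^{p}$. Letting first $\xi$ tend to
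a boundary point and then $R\to\infty$, we get the last assertion of
(i).

(ii) Denote the derivatives of $W$ in $\xi_{i}$ by subscripts. The
function $\xi_{(k)}$ is Lipschitz, and $\partial_{r}W=0$ at
$r=\xi_{(k)}$. Therefore $\Psi\in C^{1}(\Gamma_{k})$ and
$\partial\Psi/\partial\xi_{i}=W_{i}(\xi,\xi_{(k)})$. For fixed $r$ the
function $W$ is symmetric and affine in each entry, so
$W_{i}-W_{j}=(\xi_{j}-\xi_{i})W_{ij}$.

We show that $W_{ij}(\xi,r)\geq0$ if $i\ne j$, $\xi\in\cU$, and
$r=\xi_{(k)}$. For $k=1$
$$
W_{ij}(\xi,r)=\int_{r}^{\infty}s^{p-3}\prod_{l\ne i,j}(1-\xi_{l}/s)\,ds
\geq0.
$$
Let $k\geq2$, $\xi_{i}\geq\xi_{j}$, and suppose that $W_{ij}(\xi,r)<0$.
For $s\geq0$ let $\zeta=\zeta(s)$ be $\xi$ with these two entries
replaced by $\xi_{i}+s$ and $\xi_{j}-s$. Their sum is constant and their
product decreases, so $W(\zeta,r)\geq W(\xi,r)$. Only one entry goes up
and only one goes down, whence $\zeta_{(k+1)}\leq r\leq\zeta_{(k-1)}$.
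As long as $\zeta\in\Gamma_{k}$, formula \eqref{Wr} shows that on the
positive part of this interval $W(\zeta,\cdot)$ is largest at
$\zeta_{(k)}$. Thus $\Psi(\zeta)\geq\Psi(\xi)>0$. But
$\sigma_{2}(\zeta(s))\to-\infty$, so $\zeta(s)$ reaches
$\partial\Gamma_{k}$. This contradicts (i).

The segment $\xi+s(\bar\xi-\xi)$, $s\in[0,1]$, lies in $\Gamma_{k}$ by
convexity and symmetry. If the group consists of $l$ entries, the
derivative of $\Psi$ along the segment is
$$
\frac{1-s}{l}\sum_{i<j}(\xi_{i}-\xi_{j})^{2}W_{ij},
$$
where the sum is over the group. It is nonnegative as long as $\Psi>0$,
and (ii) follows.

(iii) Fix $\rho\geq0$. Let $e_{j}(\rho)$ be the vector with $j$ entries
$-\rho$ and $n-j$ entries $1$, and put
\begin{equation}\label{h}
h_{j}(\rho)=W(e_{j}(\rho),1)/\Psi(1,...,1).
\end{equation}
The function $W$ is homogeneous of degree $p$ in $(\xi,r)$, and
$\partial_{r}W(e_{j},1)=0$ for $j<n$. So $\sum\xi_{i}W_{i}=pW$ at
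$(e_{j},1)$. Since $W$ is affine in each entry, this says that the
$h_{j}$ satisfy \eqref{rec} with $d=n$ and $\kappa=p$. Also $h_{0}=1$.

Suppose that $\xi\in\cU$ and $P^{-}_{\delta}(\xi)\leq0$. Let $m$ be the
number of negative entries, so that $1\leq m\leq n-k$. Average the
negative entries, and then the others. By (ii) and homogeneity
$e_{m}(\rho_{1})\in\cU$ for some
$\rho_{1}\geq\rho_{0}:=\delta^{2}(n-m)/m$. By moving all entries toward
their common mean, which is positive, we see that $e_{m}(\rho)\in\cU$
for all $\rho\in[0,\rho_{0}]$. The $k$th largest entry of $e_{m}(\rho)$
is $1$, and hence $h_{m}(\rho)>0$ on $[0,\rho_{0}]$.

However, $\kappa_{n,m}(0)=n-m+1>p$, while
$\kappa_{n,m}(\rho_{0})\leq p_{*}(n,\delta)<p$. So
$\kappa_{n,m}(\rho)=p$ for some $\rho\in(0,\rho_{0})$. A solution of
\eqref{rec} is determined by $h_{0}$, and therefore $h_{m}(\rho)=0$.
This contradiction proves (iii). \qed

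\end{document}
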